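\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Drift Estimation from Noisy Observations]{Minimax Drift Estimation for Diffusion Processes from Noisy Observations}
\author{Claude}
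\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimax rate for estimating the periodic drift of a diffusion that is seen through Gaussian measurement errors, for every dimension, every H\"older regularity and all polynomially small noise levels.
In particular, we find the exact noise level up to which the noiseless rate can be kept.
The estimator combines a two-step localization with a fixed point equation that removes the localization error.
The lower bound rests on a cluster expansion of the filtering likelihood, which shows that the phase of a rapidly oscillating drift is almost invisible.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the $d$-dimensional diffusion
\begin{align}\label{eq:sde}
	\dd X_t=b(X_t)\,\dd t+\dd W_t,\quad t\in[0,T],
\end{align}
whose drift $b$ is an unknown periodic vector field, not necessarily a gradient. The path is hidden, and $b$ has to be recovered from
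\begin{align}\label{eq:obs}
	Y_t=X_t+\eps\dot V_t,\quad t\in[0,T],
\end{align}
where $\dot V$ is Gaussian white noise, independent of $X$, and $\eps>0$ is known. This is the standard model of nonlinear filtering \cite{BC09}. Section \ref{sec:model} contains the formal setup.

At the same time we treat the discrete data
\begin{align}\label{eq:discrete}
	Y_j=X_{j\Delta}+\tau\zeta_j,\quad j=1,\dots,n,
\end{align}
with independent $\zeta_j\sim N(0,I_d)$ and $\tau^2\geq\Delta$. Here $T=n\Delta$ and $\eps=\tau\Delta^{1/2}$. High-frequency data with errors of fixed size $\tau$ thus correspond to $\eps\to0$.

If $X$ itself is observed, a drift of H\"older regularity $\beta$ is estimated at the rate $T^{-\beta/(2\beta+d)}$. How much noise does this rate tolerate, and what is the optimal rate beyond that point? To our knowledge, both questions have been open, even for $d=1$. For upper bounds, the obstacle is that the regressor $X_t$ can be reconstructed only up to an error of order $\eps^{1/2}$, whose law depends on $b$. For lower bounds, the obstacle is that $Y$ is neither Gaussian nor Markov, and its likelihood is an integral over path space.

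Our estimator follows the two-step localization that Pasemann and Rei\ss{} \cite{PR24} developed for the diffusivity of a linear stochastic heat equation. The data are first averaged on the time scale where the dynamic noise $W$ and the static noise $\dot V$ are equally strong. On that scale the model is close to a limit model with constant coefficients. The local statistics are then aggregated at a second, spatial resolution, and a state estimate from an earlier window serves as an instrumental variable. In \cite{PR24}, the distance to the limit model enters the bias and restricts the regularity that can be exploited. We show that in our model this distance is a \emph{contraction} as a function of $b$. It can therefore be removed by solving a fixed point equation, and this remains possible at resolutions somewhat finer than $\eps^{1/2}$.

Theorem \ref{thm:minimax} states that if $\eps\leq T^{-\gamma}$ for some $\gamma>0$, however small, then for all $\beta>0$ and $d\geq1$ the minimax $L^2$-risk is of the exact order
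\begin{align}\label{eq:rate}
	T^{-\frac{\beta}{2\beta+d}}+\left(\frac{\eps}{\log(e+T\eps^{\beta+d/2})}\right)^{\beta/2}.
\end{align}
The noiseless rate is attainable if and only if $\eps\lesssim T^{-2/(2\beta+d)}$ (Corollary \ref{cor:threshold}). For smooth drifts, the error in $b$ can thus be far smaller than the error in the state. Past the threshold, a longer observation time helps only logarithmically. If $\eps$ is fixed, we prove that the rate is logarithmic in $T$, but we do not determine the exponent.

The main work lies in the lower bound. An oscillating drift leaves a trace at large scales, because it changes the effective diffusivity of $X$. We therefore compare two oscillations of opposite phase, and we must show that their traces agree to all orders of perturbation theory. To do so, we write the likelihood as the partition function of a gas of integer charges on the time axis. Only clusters with non-zero total charge feel the phase, and integrality forces each such cluster to have a large energy (Theorem \ref{thm:likelihood}).
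\\

The closest earlier work is by Schmisser \cite{Sch11}, who estimates the drift of a scalar diffusion from \eqref{eq:discrete} by penalized least squares on block averages. A kernel version is studied in \cite{LGHW17}. These papers allow a state-dependent diffusion coefficient and do not assume periodicity, and in these respects they are more general than ours. They use the block average in place of the state. A Lipschitz bound for this substitution leaves a remainder of order at least $\eps^{1/2}$, however smooth $b$ is, and that remainder is negligible only if $\eps\lesssim T^{-2\beta/(2\beta+1)}$. We know of no earlier lower bound for this problem that reflects the noise. Shifting block averages in time is an older device, see \cite{Glo06}, and parametric versions of \eqref{eq:discrete} are treated in \cite{Fav14,NU19}. For direct observations we refer to \cite{Kut04,Str15} and, in the periodic setting, to \cite{NR20}.

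Lower bounds for noisily observed linear evolution equations are derived in \cite{PR25}, using that the observations are Gaussian. The logarithm in \eqref{eq:rate} is familiar from Gaussian deconvolution, see \cite{FT93} for regression with errors in the covariates, \cite{Del08} for small error variances and \cite{Lac08} for hidden Markov chains. In those problems the law of the blur does not depend on the unknown function.

The fixed point equation is a form of indirect inference \cite{GMR93}. An iterated bias correction is also used in \cite{CHLRS24} for rough volatility. The correspondence between cosine potentials and charged gases is classical \cite{EL62}, and we control the expansion with the tree formula of \cite{BK87,AR95}. Our energy bound is in the spirit of the Modica--Mortola inequality \cite{MM77}.
\\

Section \ref{sec:model} introduces the model, and Section \ref{sec:loc} studies it on short time windows. The estimator and the rates are the subject of Section \ref{sec:main}. Section \ref{sec:lik} presents the likelihood bounds, and Section \ref{sec:design} applies the results to the choice of the sampling step. Longer proofs are collected in the appendices.

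\section{The Diffusion and Its Observation}\label{sec:model}

Let $\TT=(\R/2\pi\Z)^d$ carry the uniform probability measure. We identify functions on $\TT$ with periodic functions on $\R^d$. Fix $\beta,L>0$ and put
\begin{align*}
	\cB=\{b\in L^2(\TT;\R^d):|b|\leq L\},\qquad \Sigma(\beta,L)=\{b\in\cB:\|b\|_{C^\beta}\leq L\}.
\end{align*}
Further notation is listed in Appendix \ref{app:notation}. For $b\in\cB$, Girsanov's theorem provides a weak solution of \eqref{eq:sde} in $\R^d$, which is unique in law.

We assume throughout that
\begin{align}\label{eq:standing}
	T\geq8,\qquad 0<\eps\leq1/2,\qquad 0\leq\Delta\leq\eps.
\end{align}
For $\Delta=0$, let $\nu$ be Lebesgue measure on $(0,T]$. For $\Delta>0$, let $T=n\Delta$, and let $\nu$ give mass $\Delta$ to each of the points $\Delta,\dots,n\Delta$. The data are
\begin{align*}
	Y(\varphi)=\int\varphi(t)X_t\,\nu(\dd t)+\eps\dot V(\varphi),\quad\varphi\in L^2(\nu).
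\end{align*}
The coordinates of $\dot V$ are independent isonormal processes on $L^2(\nu)$, independent of $X$. This is \eqref{eq:obs} for $\Delta=0$ and \eqref{eq:discrete} for $\Delta>0$. Let $(\cF_t)$ be the filtration generated by $X$ and $\dot V$.

Under $\PP_b$ we take $X_0\sim N(0,I_d)$, and $\PP_b^Y$ is the law of the data. The upper bounds will hold for every initial law. The minimax risk is
\begin{align*}
	\cM=\cM(T,\eps,\Delta)=\inf_{\tilde b}\sup_{b\in\Sigma(\beta,L)}\big(\E_b\|\tilde b-b\|_2^2\big)^{1/2},
\end{align*}
where the infimum is over all estimators based on $Y$.

\begin{lemma}[invariant density]\label{lem:inv}
	There are $0<\underline\mu\leq\overline\mu$ and $c>0$, depending only on $d$ and $L$, such that the following holds for $b,b'\in\cB$.
	\begin{enumerate}
		\item[a)] The process $X$ modulo $2\pi$ has a unique invariant density $\mu_b$, and $\underline\mu\leq\mu_b\leq\overline\mu$. For $t\geq1$ and any initial law, the density of $X_t$ modulo $2\pi$ obeys the same bounds. For bounded $g$ on $\TT$ and $s,t\geq0$,
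		\begin{align*}
			\Big|\E_b[g(X_{s+t})\,|\,\cF_s]-\int g\mu_b\Big|\lesssim e^{-ct}\sup|g|.
		\end{align*}
		\item[b)] $\|\nabla\mu_b\|_p\leq C(p,d,L)$ for $1<p<\infty$, and $\|\mu_b-\mu_{b'}\|_{H^1}\lesssim\|b-b'\|_2$.
		\item[c)] If $b\in\Sigma(\beta,L)$, then $\|\mu_b\|_{C^\beta}+\|b\mu_b\|_{C^\beta}\lesssim1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	See Appendix \ref{app:model}.
\end{proof}

We write $\PP_b^*$ and $\E_b^*$ when $X_0$ is drawn from $\mu_b$ on $[0,2\pi)^d$. Under $\PP_0^*$, the process $X=X_0+W$ is a Brownian motion with a uniform starting point.

\section{Localization}\label{sec:loc}

The rescaled process $\delta^{-1/2}(X_{s+\delta t}-X_s)$ has a drift of size $\delta^{1/2}$ and is observed at noise level $\eps/\delta$. The two noises are therefore balanced for $\delta\sim\eps$, and the limit model is a Brownian motion observed in white noise. This section makes the approximation quantitative.

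Fix $\delta\in(0,1]$, a multiple of $\Delta$ if $\Delta>0$. Let $\bar\nu$ be the probability measure $\delta^{-1}\nu|_{(0,\delta]}$. For multiples $s$ of $\delta$, define
\begin{align*}
	\bar X_s=\int X_{s+u}\,\bar\nu(\dd u),\qquad
	\widehat X_s=\delta^{-1}Y(\mathbf 1_{(s,s+\delta]}),\qquad
	\widehat X'_s=\frac{\widehat X_{s+2\delta}-\widehat X_{s+\delta}}{\delta}.
\end{align*}
The state estimate $\widehat X_s$ uses an earlier window than the velocity estimate $\widehat X_s'$. The function $\psi(t)=\delta^{-1}\bar\nu(\{u:\delta+u<t\leq2\delta+u\})$ is a probability density on $(\delta,3\delta]$, bounded by $\delta^{-1}$.

\begin{lemma}[local statistics]\label{lem:local}
	We have
	\begin{align*}
		\widehat X_s=\bar X_s+\bar V_s,\qquad \widehat X'_s=\int\psi(t)b(X_{s+t})\,\dd t+\eta_s.
	\end{align*}
	Here $\bar V_s\sim N(0,\eps^2\delta^{-1}I_d)$ is independent of $X$. The variable $\eta_s$ is centered, $\cF_{s+3\delta}$-measurable and independent of $\cF_{s+\delta}$, and $\E|\eta_s|^2\leq d\delta^{-1}(1+2\eps^2\delta^{-2})$.
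\end{lemma}

\begin{proof}
	Put $\bar V_s=\eps\delta^{-1}\dot V(\mathbf 1_{(s,s+\delta]})$. By Fubini's theorem, $\bar X_{s+2\delta}-\bar X_{s+\delta}=\delta\int\psi(t)\,\dd X_{s+t}$. Hence $\eta_s=\int\psi(t)\,\dd W_{s+t}+\delta^{-1}(\bar V_{s+2\delta}-\bar V_{s+\delta})$, which has the stated properties.
\end{proof}

In the limit model, passing from the state to its local average is a convolution.

\begin{lemma}[limit model]\label{lem:limit}
	Let $v(t)I_d$ be the covariance matrix of $\int(W_u-W_t)\,\bar\nu(\dd u)$, and put $\lambda_k=\int\psi(t)e^{-|k|^2v(t)/2}\dd t$ for $k\in\Z^d$. Then $\lambda_k\geq e^{-3|k|^2\delta/2}$, and for $g\in L^2(\TT)$,
	\begin{align*}
		\int\psi(t)\,\E_0^*[g(X_t)e_{-k}(\bar X_0)]\,\dd t=\lambda_k\langle g,e_k\rangle.
	\end{align*}
\end{lemma}

\begin{proof}
	Given $W$, the point $X_t$ is uniform modulo $2\pi$, and $\bar X_0-X_t$ is a function of $W$. So the expectation equals $\langle g,e_k\rangle e^{-|k|^2v(t)/2}$. Moreover, $v(t)\leq3\delta$ for $t\leq3\delta$.
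\end{proof}

Put $f_b=(1,b)$ and $u_b=\mu_bf_b=(\mu_b,b\mu_b)$, with values in $\R^{1+d}$. For a frequency cut-off $K\geq1$, define
\begin{align}\label{eq:Phi}
\begin{split}
	\Phi(b)&=\sum_{|k|\leq K}\lambda_k^{-1}\Big(\int\psi(t)\,\E_b^*[f_b(X_t)e_{-k}(\bar X_0)]\,\dd t\Big)e_k,\\
	R(b)&=\Phi(b)-\Pi_Ku_b.
\end{split}
\end{align}
Thus $R(b)$ is the error made by deconvolving as if the limit model were exact.

\begin{proposition}[contraction property]\label{prop:contraction}
	For all $b,b'\in\cB$,
	\begin{align*}
		\|R(b)-R(b')\|_2\leq C(d,L)\,\delta^{1/2}K^{1/4}e^{3K^2\delta/2}\,\|b-b'\|_2.
	\end{align*}
\end{proposition}

\begin{proof}
	See Appendix \ref{app:loc}.
\end{proof}

No smoothness of $b$ or $b'$ is needed here. This allows us to insert estimators into $R$.

\section{Estimator and Main Results}\label{sec:main}

We construct the estimator in Section \ref{sec:construction} and bound its risk for general $\delta$ and $K$ in Section \ref{sec:upper}. Optimality is the topic of Section \ref{sec:minimax}.

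\subsection{Construction of the Estimator}\label{sec:construction}

Let $N=\lfloor(T-2)/(3\delta)\rfloor$ and $s_j=(\lceil\delta^{-1}\rceil+3j)\delta$. Then $s_0\geq1$, $s_N\leq T$ and $N\delta\geq T/8$. We aggregate the local statistics into the real-valued trigonometric polynomial
\begin{align*}
	\hat u=\sum_{|k|\leq K}\lambda_k^{-1}e^{|k|^2\eps^2/(2\delta)}\Big(\frac1N\sum_{j=0}^{N-1}\big(1,\widehat X'_{s_j}\big)\,e_{-k}(\widehat X_{s_j})\Big)e_k.
\end{align*}
The factor $e_{-k}(\widehat X_{s_j})$ is the instrument. By Lemma \ref{lem:local} it is independent of $\eta_{s_j}$, and the exponential weight compensates $\bar V_{s_j}$. Consequently,
\begin{align}\label{eq:mean}
	\E_b^*\hat u=\Phi(b)=\Pi_Ku_b+R(b).
\end{align}
To pass from $u_b$ to $b$, we use the truncated quotient
\begin{align*}
	Q(y_0,y)=\frac{y}{\max(y_0,\underline\mu,|y|/L)},\qquad (y_0,y)\in\R\times\R^d.
\end{align*}
It satisfies $|Q|\leq L$, it is Lipschitz with constant $C_Q=(2+L)/\underline\mu$, and $Q(u_b)=b$ for $b\in\cB$. In view of \eqref{eq:mean}, we define $\hat b\in\cB$ as the solution of
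\begin{align}\label{eq:estimator}
	\hat b=Q\big(\hat u-R(\hat b)\big).
\end{align}
Let $c_0=(2C_QC(d,L))^{-1}$, with the constant from Proposition \ref{prop:contraction}.
\\

\noindent\textbf{Assumption $(C)$:} $K\geq1$ and $\delta^{1/2}K^{1/4}e^{3K^2\delta/2}\leq c_0$.

\begin{lemma}[error decomposition]\label{lem:decomp}
	Under Assumption $(C)$, equation \eqref{eq:estimator} has a unique solution in $\cB$. It depends measurably on the data, and for every $b\in\cB$,
	\begin{align*}
		\|\hat b-b\|_2\leq2C_Q\big(\|\hat u-\Phi(b)\|_2+\|u_b-\Pi_Ku_b\|_2\big).
	\end{align*}
\end{lemma}

\begin{proof}
	The map $b'\mapsto Q(\hat u-R(b'))$ sends the closed set $\cB\subset L^2$ into itself and has Lipschitz constant at most $1/2$. Its unique fixed point is a Lipschitz function of $\hat u$. Since $b=Q(u_b)$ and
	\begin{align*}
		\hat u-R(\hat b)-u_b=(\hat u-\Phi(b))+(\Pi_Ku_b-u_b)+(R(b)-R(\hat b)),
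	\end{align*}
	we get $\|\hat b-b\|_2\leq C_Q(\|\hat u-\Phi(b)\|_2+\|u_b-\Pi_Ku_b\|_2)+\frac12\|\hat b-b\|_2$.
\end{proof}

\begin{remark}\
	\begin{enumerate}
		\item[a)] The localization error $R(b)$ does not occur in the bound. This is why $\beta$ may be arbitrarily large.
		\item[b)] The map $R$ does not depend on the data, and the Picard iteration for \eqref{eq:estimator} converges geometrically. No filtering equation has to be solved.
	\end{enumerate}
\end{remark}

\subsection{Upper Bounds}\label{sec:upper}

\begin{theorem}[general risk bound]\label{thm:upper}
	Under Assumption $(C)$ we have, for $b\in\Sigma(\beta,L)$ and any initial law,
	\begin{align*}
		\E_b\|\hat b-b\|_2^2\lesssim K^{-2\beta}+\frac{K^d}{T}\Big(1+\frac{\eps^2}{\delta^2}\Big)e^{K^2(3\delta+\eps^2/\delta)}.
	\end{align*}
\end{theorem}

\begin{proof}
	We bound the two terms in Lemma \ref{lem:decomp}.

	a) \emph{Bias.} Lemma \ref{lem:inv} c) and Jackson's inequality give $\|u_b-\Pi_Ku_b\|_2\lesssim K^{-\beta}$.

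	b) \emph{Variance.} The statistic $\hat u$ uses only data after time $s_0\geq1$, and it is unchanged if the path is translated by an element of $2\pi\Z^d$. The Markov property and Lemma \ref{lem:inv} a) therefore give
	\begin{align*}
		\E_b\|\hat u-\Phi(b)\|_2^2\leq(\overline\mu/\underline\mu)\,\E_b^*\|\hat u-\Phi(b)\|_2^2.
	\end{align*}
	By \eqref{eq:mean} and Parseval's identity, the last expectation is the sum of the variances of the Fourier coefficients of $\hat u$. Fix $k$ and write
	\begin{align*}
		\big(1,\widehat X'_{s_j}\big)e_{-k}(\widehat X_{s_j})&=G_j+(0,\eta_{s_j})e_{-k}(\widehat X_{s_j}),\\
		G_j&=e_{-k}(\widehat X_{s_j})\int\psi(t)f_b(X_{s_j+t})\,\dd t.
	\end{align*}
	The terms containing $\eta_{s_j}$ are martingale differences. Their average has second moment at most $d(N\delta)^{-1}(1+2\eps^2\delta^{-2})$.

	The variable $G_j$ is $\cF_{s_{j+1}}$-measurable and bounded by $1+L$, and $\E_b^*[G_j\,|\,\cF_{s_j}]$ is a periodic function of $X_{s_j}$. By Lemma \ref{lem:inv} a), $|\Cov(G_j,G_l)|\lesssim e^{-3c\delta(l-j-1)}$ for $l>j$. So the average of the $G_j$ has variance $\lesssim(N\delta)^{-1}$.

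	It remains to multiply by $\lambda_k^{-2}e^{|k|^2\eps^2/\delta}\leq e^{K^2(3\delta+\eps^2/\delta)}$, to sum over $|k|\leq K$, and to use $N\delta\geq T/8$.
\end{proof}

\subsection{Minimax Theory}\label{sec:minimax}

Put
\begin{align}\label{eq:h}
	A=T\eps^{\beta+d/2},\qquad \ell=\log(e+A),\qquad h=T^{-\frac1{2\beta+d}}+(\eps/\ell)^{1/2}.
\end{align}
Under direct observation, $A$ would be the squared signal-to-noise ratio of a bump in $b$ of width $\eps^{1/2}$ and height $\eps^{\beta/2}$.

\begin{theorem}[minimax rate]\label{thm:minimax}
	Let $d\geq1$ and $\beta,L>0$.
	\begin{enumerate}
		\item[a)] For all $T,\eps,\Delta$ as in \eqref{eq:standing}, we have $\cM\gtrsim h^\beta\wedge(\log T)^{-3/2}$.
		\item[b)] Let $\gamma>0$. If in addition $\eps\leq T^{-\gamma}$, then
		\begin{align*}
			\cM\sim h^\beta\sim T^{-\frac{\beta}{2\beta+d}}+\left(\frac{\eps}{\log(e+T\eps^{\beta+d/2})}\right)^{\beta/2},
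		\end{align*}
		with constants depending only on $d,\beta,L,\gamma$. For large $T$, the rate is attained by $\hat b$ with $\delta\in[\eps,2\eps]$ and $K=c_1/h$, where $c_1^2=(\gamma\wedge1)/24$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	a) We apply Corollary \ref{cor:lower} below. Condition \eqref{eq:fano} holds for $K=32\lceil T^{1/(2\beta+d)}\rceil$, so $\cM\gtrsim T^{-\beta/(2\beta+d)}$. It remains to show $\cM\gtrsim(\eps/\ell)^{\beta/2}\wedge(\log T)^{-3/2}$.
	\begin{itemize}
		\item If $A\leq1$, then $(\eps/\ell)^{1/2}\leq T^{-1/(2\beta+d)}$, and we are done.
		\item If $1<A\leq\eps^{-(\beta\wedge1)}$, take $K=32\lceil(\ell/\eps)^{1/2}\rceil$. The left-hand side of \eqref{eq:fano} is at most $A(e^{-\ell}+2\eps^{\beta\wedge1})\leq3$. Hence $\cM\gtrsim(\eps/\ell)^{\beta/2}$.
		\item If $A>\eps^{-(\beta\wedge1)}$, then $T/\eps=A\eps^{-\beta-d/2-1}$ is bounded by a fixed power of $A$. So $\log(T/\eps)\lesssim\ell$, and Corollary \ref{cor:lower} b) gives the claim.
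	\end{itemize}

	b) Here $h$ decays polynomially in $T$, so a) yields $\cM\gtrsim h^\beta$. For the upper bound we may assume that $T$ is large, since otherwise $h\gtrsim1$ and the zero estimator suffices. Then $K\geq1$. An admissible $\delta\in[\eps,2\eps]$ exists because $\Delta\leq\eps$. We have $K^2\eps\leq c_1^2\ell$ and $e^\ell\leq e+T\leq4\eps^{-1/\gamma}$. Therefore
	\begin{align*}
		\delta^{1/2}K^{1/4}e^{3K^2\delta/2}\lesssim\eps^{3/8}\ell^{1/8}e^{3c_1^2\ell}\lesssim\eps^{1/4}(\log(1/\eps))^{1/8},
	\end{align*}
	and Assumption $(C)$ holds for large $T$. As $7c_1^2\leq1/2$, Theorem \ref{thm:upper} gives
	\begin{align*}
		\E_b\|\hat b-b\|_2^2\lesssim K^{-2\beta}\big(1+T^{-1}K^{2\beta+d}(e+A)^{1/2}\big).
	\end{align*}
	By \eqref{eq:h}, $T^{-1}K^{2\beta+d}\leq1\wedge(\ell^{\beta+d/2}/A)$. So the bracket is bounded uniformly in $A>0$.
\end{proof}

\begin{corollary}[critical and fixed noise levels]\label{cor:threshold}
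	Let $T\to\infty$.
	\begin{enumerate}
		\item[a)] Along any sequence satisfying \eqref{eq:standing}, $\cM=O(T^{-\beta/(2\beta+d)})$ holds if and only if $\eps=O(T^{-2/(2\beta+d)})$.
		\item[b)] If $\Delta=0$ and $\eps$ is fixed, then, with constants depending on $\eps$,
		\begin{align*}
			(\log T)^{-(\beta\vee3)/2}\lesssim\cM\lesssim(\log T)^{-\beta/4}.
		\end{align*}
	\end{enumerate}
\end{corollary}

\begin{proof}
	a) The quantity $hT^{1/(2\beta+d)}=1+A^{1/(2\beta+d)}\ell^{-1/2}$ is bounded if and only if $A$ is. Necessity follows from Theorem \ref{thm:minimax} a), and sufficiency from part b) with $\gamma=1/(2\beta+d)$.

	b) The lower bound is Theorem \ref{thm:minimax} a). For the upper bound, take $K^4=(\log T)/(2\eps^2)$ and $\delta=K^{-2}$. Assumption $(C)$ holds for large $T$, and the variance term in Theorem \ref{thm:upper} is $T^{-1/2}$ up to a power of $\log T$.
\end{proof}

\begin{remark}\
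	\begin{enumerate}
		\item[a)] For \eqref{eq:discrete} with fixed $\tau$, the noiseless rate is attainable exactly if $\Delta=O(T^{-4/(2\beta+d)})$. This condition becomes weaker as $\beta$ grows.
		\item[b)] For $A\to\infty$, the optimal resolution $h$ is finer than the precision $\eps^{1/2}$ of the state estimates. The deconvolution in $\hat u$ provides this gain.
		\item[c)] Our bounds do not match in general if $\eps$ decays more slowly than every power of $T$. In particular, the exact exponent in Corollary \ref{cor:threshold} b) remains open. We also do not address adaptation to $\beta$ or unknown diffusion coefficients.
	\end{enumerate}
\end{remark}

\section{Likelihood Approximation}\label{sec:lik}

The lower bound requires that frequencies $K\gg\eps^{-1/2}$ of the drift have little influence on the law of $Y$. The next theorem expresses this in two ways.

\begin{theorem}[invisibility of high frequencies]\label{thm:likelihood}
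	Let $K\in\mathbb N$ and $0<a\leq1$.
	\begin{enumerate}
		\item[a)] Let $b=\nabla B$, where $B$ is a real trigonometric polynomial containing only frequencies $|k|\geq K$. If $\|b\|_\infty\leq a$, then
		\begin{align*}
			\mathrm{KL}(\PP_b^Y\,\|\,\PP_0^Y)\leq C(d)\,Ta^2\big(e^{-K^2\eps/20}+\eps+K^{-2}+a^2\big).
		\end{align*}
		\item[b)] Let $b_\pm(x)=(\pm a\cos(Kx_1),0,\dots,0)$. If $aK^3\eps^2\leq1/70$, then almost surely
		\begin{align*}
			\Big|\log\frac{\dd\PP^Y_{b_+}}{\dd\PP^Y_{b_-}}\Big|\leq\frac{4a}{K}+11\,TaK\,e^{-K^2\eps/256}.
		\end{align*}
	\end{enumerate}
\end{theorem}

\begin{proof}
	See Appendix \ref{app:lik}.
\end{proof}

Part a) applies to a large family of drifts, but improves on the noiseless bound $Ta^2$ by at most a polynomial factor. This suffices near the critical noise level. Part b) concerns a single pair of drifts. There the term that grows with $T$ is exponentially small in $K^2\eps$, uniformly over the data. In terms of the minimax risk, the two parts read as follows.

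\begin{corollary}[two lower bounds]\label{cor:lower}\
	\begin{enumerate}
		\item[a)] We have $\cM\gtrsim K^{-\beta}$ for every integer $K\geq32$ with
		\begin{align}\label{eq:fano}
			TK^{-2\beta-d}\big(e^{-K^2\eps/20}+\eps+K^{-2(\beta\wedge1)}\big)\leq3.
		\end{align}
		\item[b)] We have $\cM\gtrsim(\eps/\log(T/\eps))^{\beta/2}\wedge(\log T)^{-3/2}$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	See Appendix \ref{app:lower}.
\end{proof}

\section{A Design Example}\label{sec:design}

Suppose that $n$ measurements \eqref{eq:discrete} with $\tau=1$ can be taken, and that the step $\Delta\in[8/n,1/4]$ is ours to choose. A small step averages out the errors, while a large step gives a long horizon. Put $\Delta_*=n^{-4/(2\beta+d+4)}$ and $x=\Delta/\Delta_*$. With $T=n\Delta$ and $\eps=\Delta^{1/2}$, formula \eqref{eq:h} becomes
\begin{align*}
	h=\Delta_*^{1/4}\Big(x^{-\frac1{2\beta+d}}+x^{1/4}\big(\log(e+x^{(2\beta+d+4)/4})\big)^{-1/2}\Big).
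\end{align*}
The bracket is bounded away from zero, and it diverges as $x\to0$ or $x\to\infty$. Theorem \ref{thm:minimax} therefore shows that
\begin{align*}
	\inf_{\Delta}\cM(n\Delta,\Delta^{1/2},\Delta)\sim n^{-\frac{\beta}{2\beta+d+4}},
\end{align*}
and that this order is reached exactly for $\Delta\sim\Delta_*$.

For comparison, a risk bound $T^{-\beta/(2\beta+d)}+\eps^{1/2}$, which results from treating block averages as states, yields at best $n^{-\beta/(6\beta+d)}$. This is slower for every $\beta>1$. As $\beta\to\infty$, its exponent tends to $1/6$, whereas the optimal exponent tends to $1/2$.

\appendix

\section{Notation}\label{app:notation}

\begin{description}
	\item[\emph{Constants.}] $x\lesssim y$ means $x\leq Cy$, where $C$ depends only on $d,\beta,L$, and on $\gamma$ where it appears. We write $x\sim y$ if $x\lesssim y\lesssim x$.
	\item[\emph{Norms.}] $\|\cdot\|_p$ is the norm of $L^p(\TT)$, and $\|\cdot\|_{L^p}$ is used for random variables. $H^1$ is the first order $L^2$-Sobolev space. $C^\beta$ consists of the functions whose derivatives of order $\lceil\beta\rceil-1$ are H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$.
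	\item[\emph{Fourier series.}] $e_k(x)=e^{\ii k\cdot x}$, $\langle g,e_k\rangle=\int_\TT ge_{-k}$ and $\Pi_Kg=\sum_{|k|\leq K}\langle g,e_k\rangle e_k$, componentwise for vector fields.
\end{description}

\section{Postponed Proofs}

\subsection{Proofs from Section \ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
	a) Periodizing the bounds of Lemma \ref{lem:aronson} shows that the transition density on $\TT$ at time one lies between two positive constants $\underline\mu$ and $\overline\mu$. All claims follow from the Markov property and Doeblin's theorem.

	b) Write $\mu=\mu_b$ and $\mu'=\mu_{b'}$. It\^o's formula for $e_{-k}(X_t)$ under $\PP_b^*$ gives
	\begin{align}\label{eq:FP}
		|k|^2\langle\mu,e_k\rangle=-2\ii k\cdot\langle b\mu,e_k\rangle.
	\end{align}
	So $\nabla\mu$ is obtained from the bounded field $2b\mu$ by second order Riesz transforms, which are bounded on $L^p$. This proves the first claim.

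	By \eqref{eq:FP}, the flux $J=\frac12\nabla\mu-b\mu$ satisfies $\int J\cdot\nabla g=0$ for all $g\in H^1$, and so does the flux $J'$ of $b'$. The ratio $r=\mu'/\mu$ is bounded and lies in $H^1$, and
	\begin{align*}
		J'=rJ+\tfrac12\mu\nabla r+(b-b')\mu'.
	\end{align*}
	Integrate this against $\nabla r$. Since $\int rJ\cdot\nabla r=\frac12\int J\cdot\nabla(r^2)=0$, we get $\frac12\int\mu|\nabla r|^2=\int\mu'(b'-b)\cdot\nabla r$. Hence $\|\nabla r\|_2\lesssim\|b-b'\|_2$. As $\int r\mu=1$, Poincar\'e's inequality gives $\|\mu'-\mu\|_2\lesssim\|r-1\|_2\lesssim\|b-b'\|_2$. Finally, \eqref{eq:FP} yields $\|\nabla(\mu-\mu')\|_2\leq2\|b\mu-b'\mu'\|_2\lesssim\|b-b'\|_2$.

	c) By \eqref{eq:FP}, $\mu-1$ is the image of $b\mu$ under a Fourier multiplier that is smooth and homogeneous of degree $-1$. Such a multiplier gains one derivative in the H\"older--Zygmund scale. In particular it maps $L^\infty$ to $C^{1/2}$ and $C^s$ to $C^{s+1/2}$. Since $C^s$ is an algebra, finitely many iterations prove the claim.
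\end{proof}

\subsection{Proofs from Section \ref{sec:loc}}\label{app:loc}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
	We work under $\PP_0^*$, so that $X_t$ and $\bar X_0$ are uniform modulo $2\pi$. Let $p=4d$ and $1/r=1/2+1/p$. On the time interval $[0,3\delta]$, the density of $\PP_b^*$ is $\mu_b(X_0)\cE_b$, where
	\begin{align*}
		\log\cE_b=\int_0^{3\delta}b(X_t)\cdot\dd W_t-\frac12\int_0^{3\delta}|b(X_t)|^2\dd t.
	\end{align*}
	Put
	\begin{align*}
		\Theta_b(t)=\mu_b(X_0)\cE_b-\mu_b(X_t),\qquad \Xi_b=\int\psi(t)f_b(X_t)\Theta_b(t)\,\dd t.
	\end{align*}
	By \eqref{eq:Phi} and Lemma \ref{lem:limit}, $\langle R(b),e_k\rangle=\lambda_k^{-1}\E_0^*[\Xi_be_{-k}(\bar X_0)]$ for $|k|\leq K$.

	Let $\rho(x)$ be the conditional expectation of $\Xi_b-\Xi_{b'}$ given $\bar X_0=x$ modulo $2\pi$. Then $\E_0^*[(\Xi_b-\Xi_{b'})e_{-k}(\bar X_0)]=\langle\rho,e_k\rangle$. The inequalities of H\"older and Hausdorff--Young give $\|\Pi_K\rho\|_2\lesssim K^{d/p}\|\rho\|_r$. With Jensen's inequality, we obtain
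	\begin{align}\label{eq:HY}
		\|R(b)-R(b')\|_2\lesssim e^{3K^2\delta/2}K^{1/4}\|\Xi_b-\Xi_{b'}\|_{L^r}.
	\end{align}

	We need three estimates. First, integrating over $X_0$ for fixed $W$ shows that for $q\in\{2,p\}$ and $t\leq3\delta$,
	\begin{align}\label{eq:e1}
		\|g(X_t)-g(X_0)\|_{L^q}\leq\|W_t\|_{L^q}\|\nabla g\|_q\lesssim\delta^{1/2}\|\nabla g\|_q.
	\end{align}
	Next, $|b|\leq L$ implies $\|\cE_b\|_{L^{2p}}\lesssim1$ and $\|\log\cE_b\|_{L^{2p}}\lesssim\delta^{1/2}$. It\^o's isometry gives $\|\log\cE_b-\log\cE_{b'}\|_{L^2}\lesssim\delta^{1/2}\|b-b'\|_2$. Using $|e^x-e^y|\leq(e^x+e^y)|x-y|$ and H\"older's inequality, we get
	\begin{align}\label{eq:e2}
		\|\cE_b-1\|_{L^p}\lesssim\delta^{1/2},\qquad\|\cE_b-\cE_{b'}\|_{L^r}\lesssim\delta^{1/2}\|b-b'\|_2.
	\end{align}

	With $w=\mu_b-\mu_{b'}$, we have
	\begin{align*}
		\Theta_b(t)&=\mu_b(X_0)(\cE_b-1)+\mu_b(X_0)-\mu_b(X_t),\\
		\Theta_b(t)-\Theta_{b'}(t)&=w(X_0)(\cE_b-1)+\mu_{b'}(X_0)(\cE_b-\cE_{b'})+w(X_0)-w(X_t).
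	\end{align*}
	By \eqref{eq:e1}, \eqref{eq:e2} and Lemma \ref{lem:inv}, the first line has $L^p$-norm $\lesssim\delta^{1/2}$, and the second has $L^r$-norm $\lesssim\delta^{1/2}\|b-b'\|_2$. Therefore
	\begin{align*}
		\|\Xi_b-\Xi_{b'}\|_{L^r}&\leq\sup_{t\leq3\delta}\big(\|b-b'\|_2\|\Theta_b(t)\|_{L^p}+(1+L)\|\Theta_b(t)-\Theta_{b'}(t)\|_{L^r}\big)\\
		&\lesssim\delta^{1/2}\|b-b'\|_2.
	\end{align*}
	Insert this into \eqref{eq:HY}. All constants depend only on $d$ and $L$.
\end{proof}

\subsection{Proofs from Section \ref{sec:lik}}\label{app:lower}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
	a) Let $\phi(x)=K^{-1}\sum_{|j|<K}(1-|j|/K)e^{\ii jx}$ be the normalized Fej\'er kernel. It is non-negative, $\phi(0)=1$, and its translates by $2\pi l/K$, $0\leq l<K$, sum to one. For $\omega=(\omega_l)$ with entries in $\{0,1\}$, indexed by $l\in\{0,\dots,K-1\}^d$, put
	\begin{align*}
		g_\omega(x)=\sum_l\omega_l\prod_{j=1}^d\phi(x_j-2\pi l_j/K),\qquad b_\omega=c_2K^{-\beta-1}\nabla\big(\sin(2Kx_1)g_\omega\big).
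	\end{align*}
	Then $0\leq g_\omega\leq1$ and $g_\omega(2\pi l/K)=\omega_l$. All frequencies of $b_\omega$ satisfy $K\leq|k|\leq3\sqrt dK$. By Bernstein's inequality, $\|b_\omega\|_\infty\lesssim c_2K^{-\beta}$, and $b_\omega\in\Sigma(\beta,L)$ if $c_2$ is small.

	Let $g=g_\omega-g_{\omega'}$. Each discrete Fourier coefficient of $g$ on the grid $\{2\pi l/K\}$ is a sum of at most $2^d$ Fourier coefficients of $g$. Hence $K^{-d}\sum_l|\omega_l-\omega'_l|^2\leq2^d\|g\|_2^2$. The functions $e^{\pm2\ii Kx_1}g$ have disjoint spectra, so
	\begin{align*}
		\|b_\omega-b_{\omega'}\|_2^2\geq\tfrac12c_2^2K^{-2\beta}\|g\|_2^2.
	\end{align*}
	The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy09} provides $M\geq2^{K^d/8}\geq16$ vectors $\omega$ at mutual Hamming distance at least $K^d/8$. The corresponding drifts have mutual $L^2$-distance $\gtrsim c_2K^{-\beta}$.

	By Theorem \ref{thm:likelihood} a) and \eqref{eq:fano}, $\mathrm{KL}(\PP^Y_{b_\omega}\|\PP_0^Y)\lesssim c_2^2K^d$. This is at most $\frac14\log M$ for small $c_2$. By Fano's inequality, every test between the $M$ hypotheses has average error probability at least $1/2$. Thus $\cM\gtrsim K^{-\beta}$.

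	b) Take $K=\lceil(512\,\eps^{-1}\log(T/\eps))^{1/2}\rceil$ and $a=c_3\min(K^{-\beta},\eps^{-2}K^{-3})$. For small $c_3$, the drifts $b_\pm$ belong to $\Sigma(\beta,L)$ and Theorem \ref{thm:likelihood} b) applies. We have $Ke^{-K^2\eps/512}\leq10\eps^{-1/2}$ and $Te^{-K^2\eps/512}\leq\eps$. So the log-likelihood ratio is bounded by $114a\leq1$, and $\int\dd\PP^Y_{b_+}\wedge\dd\PP^Y_{b_-}\geq e^{-1}$. Since $\|b_+-b_-\|_2=\sqrt2a$, Le Cam's two-point bound gives $\cM\gtrsim a$. Finally,
	\begin{align*}
		\eps^{-2}K^{-3}\sim\eps^{-1/2}(\log(T/\eps))^{-3/2}\gtrsim(\log T)^{-3/2},
	\end{align*}
	because $\log(T/\eps)\leq(1+\log(1/\eps))\log T$.
\end{proof}

\section{Proof of Theorem \ref{thm:likelihood}}\label{app:lik}

\subsection{The First Order Bound}

\begin{proof}[Proof of Theorem \ref{thm:likelihood} a)]
	Split $(0,T]$ into intervals with lengths in $[1,3]$, whose endpoints are multiples of $\Delta$ if $\Delta>0$. Adding the values of $X$ at all endpoints to the data can only increase the divergence.

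	We use Lemma \ref{lem:inv} with $L=1$. The density of $X_0$ modulo $2\pi$ is bounded by a constant multiple of $\mu_b$. By invariance, the same is true for every $X_t$. By the chain rule, the Markov property and $\mathrm{KL}\leq\chi^2$, an interval of length $S$ therefore contributes at most a constant times
	\begin{align*}
		\E_0^*\big[(\E_0^*[\cE_S-1\,|\,\cG])^2\big],\qquad\cG=\sigma(X_0,X_S,Y|_{(0,S]}),
	\end{align*}
	where $\cE_t$ is the stochastic exponential of $\int_0^tb(X_u)\cdot\dd W_u$. By It\^o's formula,
	\begin{align*}
		\cE_S-1=B(X_S)-B(X_0)-\frac12\int_0^S\operatorname{div}b(X_t)\,\dd t+\int_0^S(\cE_t-1)b(X_t)\cdot\dd W_t.
	\end{align*}
	The first two terms have second moment $\|B\|_2^2\leq a^2K^{-2}$. The last term has second moment $\lesssim a^4$, as $\E_0^*(\cE_t-1)^2\leq e^{a^2t}-1$. It remains to treat the conditional expectation of the time integral.

	Write $X_t=X_0+m_t+\xi_t$ with $m_t=\E_0^*[W_t\,|\,\cG]$. The processes $m$ and $\xi$ are centered Gaussian with i.i.d.\ coordinates. Moreover, $m$ is independent of $X_0$, and $\xi$ is independent of $\cG$. Variances below refer to one coordinate, and $\sigma_t^2=\Var(\xi_t)$. We have $\E_0^*[e_k(X_t)|\cG]=e_k(X_0+m_t)e^{-|k|^2\sigma_t^2/2}$. Integration over $X_0$ makes different frequencies orthogonal, so
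	\begin{align}\label{eq:first}
	\begin{split}
		&\E_0^*\Big[\Big(\E_0^*\Big[\int_0^S\operatorname{div}b(X_t)\,\dd t\,\Big|\,\cG\Big]\Big)^2\Big]\\
		&\qquad=\sum_k|k|^2|\langle b,e_k\rangle|^2\int_0^S\!\!\int_0^Se^{-|k|^2D(s,t)/2}\,\dd s\,\dd t,
	\end{split}
	\end{align}
	where $D(s,t)=\sigma_s^2+\sigma_t^2+\Var(m_t-m_s)$. Now $|t-s|=\Var(m_t-m_s)+\Var(\xi_t-\xi_s)\leq2D(s,t)$ and $\sigma_t^2\leq D(s,t)$. Hence $D(s,t)\geq|t-s|/4+\sigma_t^2/2$.

	For $t\in[\eps,S-\eps]$, let $f(u)=(1-|u-t|/\eps)_+$ and, in one coordinate, $G=\int f'\dd W-\eps^{-1}\dot V(f)$. Then $\Cov(G,W_u)=f(u)$. So $G$ is uncorrelated with $W_S$ and with all $\int\varphi W\dd\nu+\eps\dot V(\varphi)$, and thus independent of $\cG$. It follows that $\Cov(G,\xi_t)=1$. Also $\Var(G)\leq2/\eps+\eps^{-2}(2\eps+\Delta)\leq5/\eps$. By the Cauchy--Schwarz inequality, $\sigma_t^2\geq\eps/5$.

	For $|k|\geq K$, the double integral in \eqref{eq:first} is therefore at most $16|k|^{-2}(3e^{-K^2\eps/20}+2\eps)$. So \eqref{eq:first} is $\lesssim a^2(e^{-K^2\eps/20}+\eps)$. Summing over the at most $T$ intervals proves the claim.
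\end{proof}

\subsection{The Conditional Covariance}

In part b), the coordinates $2,\dots,d$ of the data are independent of the first one and have the same law under both drifts. We may thus assume $d=1$ from now on.

Under $\PP_0$, the pair $(X,Y)$ is centered Gaussian. Redefine $m_t=\E_0[X_t\,|\,Y]$ and $\xi_t=X_t-m_t$. Both processes have continuous versions, and $\xi$ is independent of $Y$. Let $\Gamma(s,t)=\Cov(\xi_s,\xi_t)$.

\begin{lemma}[short range and charge energy]\label{lem:Gamma}\
	\begin{enumerate}
		\item[a)] $\Gamma\geq0$, and $\int_0^T\Gamma(s,t)\,\dd t\leq3\eps^2$ for all $s\in(0,T]$.
		\item[b)] Let $t_j\in(0,T]$ be finitely many times and $q_j\in\Z$. If $\sum_jq_j\neq0$, then
		\begin{align*}
			\Var\Big(\sum_jq_j\xi_{t_j}\Big)\geq\frac{\eps}{128}.
		\end{align*}
	\end{enumerate}
\end{lemma}

\begin{proof}
	The variables $Y(\varphi)$ form a closed subspace of $L^2(\PP_0)$, since $\Var(Y(\varphi))\geq\eps^2\int\varphi^2\dd\nu$. Hence $\sum_jq_jm_{t_j}=Y(\varphi)$ for some $\varphi$. With $H(t)=\sum_jq_j\mathbf 1(t_j>t)$ and $F(t)=\int_{(t,T]}\varphi\,\dd\nu$, we get
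	\begin{align}\label{eq:repr}
		\sum_jq_j\xi_{t_j}=(H(0)-F(0))X_0+\int_0^T(H-F)\,\dd W-\eps\dot V(\varphi).
	\end{align}

	a) Use \eqref{eq:repr} for the single variable $\xi_s$, and let $G(t)=\Gamma(s,t)=\Cov(\xi_s,X_t)$. Then $G\in H^1(0,T)$, with $G(0)=1-F(0)$ and $G'=\mathbf 1_{[0,s)}-F$. Since $\xi_s$ is orthogonal to the data, $\eps^2\varphi=G$ holds $\nu$-almost everywhere. For $f\in H^1(0,T)$ we have $F(0)f(0)+\int Ff'\dd t=\int\varphi f\,\dd\nu$. Together, these facts give
	\begin{align}\label{eq:RK}
		G(0)f(0)+\int_0^TG'f'\,\dd t+\eps^{-2}\int Gf\,\dd\nu=f(s).
	\end{align}
	For $f=\max(-G,0)$, the left-hand side is at most $-f(0)^2-\int(f')^2\dd t$, while the right-hand side is non-negative. So $f=0$, that is, $G\geq0$.

	If $\Delta=0$, the choice $f=\eps^2$ gives $\int G\,\dd t\leq\eps^2$. If $\Delta>0$, take $f(t)=\eps^2+\frac12(t-(j-1)\Delta)(j\Delta-t)$ on $[(j-1)\Delta,j\Delta]$. Integration by parts on each cell turns \eqref{eq:RK} into
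	\begin{align*}
		\eps^2G(0)+\int_0^TG\,\dd t+\frac\Delta2\big(G(T)-G(0)\big)=f(s)\leq\eps^2+\frac{\Delta^2}8.
	\end{align*}
	Predicting $X_t$ by a local average over a window of length $\delta\in[\eps,2\eps]$ shows $\Gamma(t,t)\leq\delta+\eps^2/\delta\leq3\eps$ for all $t\in[0,T]$. Thus $G(0)\leq3\eps$, and $\Delta\leq\eps$ yields $\int G\,\dd t\leq3\eps^2$.

	b) By \eqref{eq:repr}, the variance equals
	\begin{align*}
		(H(0)-F(0))^2+\int_0^T(H-F)^2\dd t+\eps^2\int\varphi^2\dd\nu.
	\end{align*}
	Suppose that the first and the third term are both smaller than $\eps/128$. Since $|H(0)|\geq1$, we then have $|F(0)|>1/2$. For $0\leq t-s\leq\eps$, the Cauchy--Schwarz inequality and $\nu((s,t])\leq2\eps$ give $|F(t)-F(s)|\leq1/8$.

	Move from $0$ to $T$ in steps of length at most $\eps$. As $F(T)=0$, we meet a point $t_*$ with $3/8\leq|F(t_*)|\leq1/2$. For $|t-t_*|\leq\eps$ it follows that $1/4\leq|F(t)|\leq5/8$. Because $H$ takes integer values, $|H-F|\geq1/4$ on an interval of length at least $\eps$. So the second term is at least $\eps/16$.
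\end{proof}

\subsection{Cluster Expansion}

We write $\kappa$ for joint cumulants, and $\sum_{\mathsf t}$ for the sum over all trees on $\{1,\dots,n\}$. In this subsection, $n$ is the order of the cumulant.

\begin{lemma}[cumulant bound]\label{lem:cumulant}
	For $q_1,\dots,q_n\in\{\pm1,\pm2\}$,
	\begin{align*}
		\int_{(0,T]^n}\big|\kappa(e^{\ii Kq_1\xi_{t_1}},\dots,e^{\ii Kq_n\xi_{t_n}})\big|\,\dd t\leq n^{n-2}\,T\,(12K^2\eps^2)^{n-1}.
	\end{align*}
	If $\sum_jq_j\neq0$, the bound holds with the additional factor $e^{-K^2\eps/256}$.
\end{lemma}

\begin{proof}
	Put $v_{jl}=K^2q_jq_l\Gamma(t_j,t_l)$. For $I\subset\{1,\dots,n\}$,
	\begin{align*}
		\E\prod_{j\in I}e^{\ii Kq_j\xi_{t_j}}=\prod_{j\in I}e^{-v_{jj}/2}\prod_{j,l\in I,\;j<l}\big(1+(e^{-v_{jl}}-1)\big).
	\end{align*}
	Expand the last product as a sum over graphs on $I$, and sort the graphs by their connected components. Comparison with the moment--cumulant formula shows that the cumulant is $\prod_je^{-v_{jj}/2}$ times the sum over connected graphs. By Lemma \ref{lem:tree}, it equals
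	\begin{align*}
		\sum_{\mathsf t}\prod_{\{j,l\}\in\mathsf t}(-v_{jl})\int_{[0,1]^{\mathsf t}}\exp\Big(-\frac12\sum_{j,l=1}^nw^{\mathsf t}_{jl}v_{jl}\Big)\dd w,\qquad w^{\mathsf t}_{jj}:=1.
	\end{align*}
	For $u\in(0,1)$, let $\pi_u$ be the partition of $\{1,\dots,n\}$ into the components formed by the edges of $\mathsf t$ with weight at least $u$. Then $j$ and $l$ share a block of $\pi_u$ exactly if $u\leq w^{\mathsf t}_{jl}$. Hence
	\begin{align*}
		\sum_{j,l}w^{\mathsf t}_{jl}v_{jl}=K^2\int_0^1\sum_{I\in\pi_u}\Var\Big(\sum_{j\in I}q_j\xi_{t_j}\Big)\dd u\geq0.
	\end{align*}
	If $\sum_jq_j\neq0$, every partition has a block with non-zero sum. In that case the expression is at least $K^2\eps/128$, by Lemma \ref{lem:Gamma} b).

	Integrating out the leaves of $\mathsf t$ one at a time, Lemma \ref{lem:Gamma} a) gives $\int\prod_{\mathsf t}|v_{jl}|\,\dd t\leq T(4K^2\cdot3\eps^2)^{n-1}$. By Cayley's formula, there are $n^{n-2}$ trees.
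\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:likelihood} b)]
	By the formulas of Girsanov and It\^o,
	\begin{align*}
		\log\frac{\dd\PP_{b_\pm}}{\dd\PP_0}=\pm\frac aK\big(\sin(KX_T)-\sin(KX_0)\big)-\frac{a^2T}4+\int_0^TU_\pm(X_t)\,\dd t,
	\end{align*}
	where
	\begin{align*}
		U_\pm(x)=\pm\frac{aK}2\sin(Kx)-\frac{a^2}4\cos(2Kx)=\sum_{q\in\{-2,-1,1,2\}}(\pm1)^qz_qe^{\ii Kqx}
	\end{align*}
	and $\sum_q|z_q|=aK/2+a^2/4\leq aK$. The density of $\PP^Y_{b_\pm}$ with respect to $\PP^Y_0$ is the conditional expectation of $\dd\PP_{b_\pm}/\dd\PP_0$ given $Y$. The boundary term is bounded by $2a/K$. Therefore
	\begin{align}\label{eq:LR}
		\Big|\log\frac{\dd\PP^Y_{b_+}}{\dd\PP^Y_{b_-}}\Big|\leq\frac{4a}K+\big|\log\E e^{S_+}-\log\E e^{S_-}\big|,\qquad S_\pm=\int_0^TU_\pm(m_t+\xi_t)\,\dd t,
	\end{align}
	where the path $m$ is held fixed and $\E$ integrates over $\xi$.

	By multilinearity, the $n$-th cumulant of the bounded real variable $S_\pm$ is
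	\begin{align*}
		\kappa_n^\pm=\sum_{q_1,\dots,q_n}(\pm1)^{\sum_jq_j}\prod_jz_{q_j}\int_{(0,T]^n}e^{\ii K\sum_jq_jm_{t_j}}\,\kappa(e^{\ii Kq_1\xi_{t_1}},\dots,e^{\ii Kq_n\xi_{t_n}})\,\dd t.
	\end{align*}
	We have $n^{n-2}\leq e^nn!$ and $12e\,aK^3\eps^2\leq1/2$. So Lemma \ref{lem:cumulant} gives $|\kappa_n^\pm|/n!\leq e\,TaK\,2^{1-n}$. The series $\sum_n\kappa_n^\pm z^n/n!$ thus converges for $|z|<2$. Its exponential agrees with the entire function $\E e^{zS_\pm}$ near zero, and hence on that disc. In particular, $\log\E e^{S_\pm}=\sum_n\kappa_n^\pm/n!$.

	In $\kappa_n^+-\kappa_n^-$, only the terms with odd $\sum_jq_j$ survive. The second bound of Lemma \ref{lem:cumulant} applies to all of them, so
	\begin{align*}
		\big|\log\E e^{S_+}-\log\E e^{S_-}\big|\leq2e\,TaKe^{-K^2\eps/256}\sum_{n\geq1}2^{1-n}\leq11\,TaKe^{-K^2\eps/256}.
	\end{align*}
	This bound does not depend on $m$. Together with \eqref{eq:LR}, it proves the claim.
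\end{proof}

\section{Results from the Literature}

\begin{lemma}[Gaussian bounds, see \cite{Aro68,QZ02}]\label{lem:aronson}
	There is $C=C(d,L)$ such that for measurable $b$ with $|b|\leq L$, the solution of \eqref{eq:sde} has a transition density $p_1$ at time one with
	\begin{align*}
		C^{-1}e^{-C|x-y|^2}\leq p_1(x,y)\leq Ce^{-|x-y|^2/C},\qquad x,y\in\R^d.
	\end{align*}
\end{lemma}

\begin{lemma}[tree formula, see \cite{BK87,AR95}]\label{lem:tree}
	For real numbers $v_{jl}=v_{lj}$,
	\begin{align*}
		\sum_{\mathsf g}\prod_{\{j,l\}\in\mathsf g}(e^{-v_{jl}}-1)=\sum_{\mathsf t}\prod_{\{j,l\}\in\mathsf t}(-v_{jl})\int_{[0,1]^{\mathsf t}}\exp\Big(-\sum_{j<l}w_{jl}^{\mathsf t}v_{jl}\Big)\dd w.
	\end{align*}
	Here $\mathsf g$ runs over the connected graphs and $\mathsf t$ over the trees on $\{1,\dots,n\}$. The vector $w$ assigns a weight to each edge of $\mathsf t$, and $w^{\mathsf t}_{jl}$ is the smallest weight on the path in $\mathsf t$ from $j$ to $l$.
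\end{lemma}

\end{document}
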